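\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\title{Sharp convergence rates for the multi-marginal Sinkhorn algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the worst-case speed of the Sinkhorn algorithm for the Schr\"odinger problem with $N$ marginals and regularization parameter $\ep$. The number of sweeps needed to halve the duality gap is at most of order $N^3e^{\omega/\ep}$ if the cost oscillates by at most $\omega$ in each variable, $N^3/\ep^2$ if the cost is Lipschitz and the marginals satisfy a Poincar\'e inequality, and $N^3/\ep$ if the cost is Lipschitz with Laplacian bounded above and the marginals are regular. These bounds hold from the first sweep on. For every $N\ge3$ and small $\ep$, all three are attained up to absolute constants. For bounded costs, updating the potentials in random order replaces $N^3$ by $N$. The method also applies to the Coulomb cost of density functional theory, for which it gives $N^7/\ep$.
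\end{abstract}

\noindent
{\small Keywords: multi-marginal optimal transport, Schr\"odinger problem, Sinkhorn algorithm, linear convergence, Coulomb cost.}

\section{Introduction}

Fix $N\ge2$ Polish spaces $X_1,\dots,X_N$ with probability measures $\rho_1,\dots,\rho_N$, and put $\rho^N=\rho_1\otimes\dots\otimes\rho_N$. Let $c:X_1\times\dots\times X_N\to[0,\infty]$ be a Borel cost with $\bar c:=\int c\,d\rho^N<\infty$. For $\ep>0$, the \emph{multi-marginal Schr\"odinger problem} is
\begin{equation}\label{eq:primal}
\min_{\gamma\in\Pi(\rho_1,\dots,\rho_N)}\ \int c\,d\gamma+\ep\KL(\gamma|\rho^N),
\end{equation}
where $\Pi(\rho_1,\dots,\rho_N)$ is the set of couplings and $\KL$ is the Kullback--Leibler divergence. To potentials $u=(u_1,\dots,u_N)$ we associate a measure and $N$ \emph{$(c,\ep)$-transforms},
\[
\gamma_u=e^{(\sum_j u_j(x_j)-c(x))/\ep}\rho^N,\qquad
\F_i(u)(x_i)=-\ep\log\int e^{(\sum_{j\ne i}u_j(x_j)-c(x))/\ep}\prod_{j\neq i}d\rho_j(x_j).
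\]
In all the situations considered below, \eqref{eq:primal} has a unique minimizer $\gamma^*=\gamma_{u^*}$, where $u^*$ solves the \emph{Schr\"odinger system} $u_i^*=\F_i(u^*)$, $i=1,\dots,N$.

The \emph{Sinkhorn algorithm}, or IPFP, starts from $u^0=0$ and replaces $u_i$ by $\F_i(u)$ for $i=1,\dots,N$ in turn. We call these $N$ updates a \emph{sweep}. Let $u^n$ be the result of $n$ sweeps, and set
\[
\gamma^n=\gamma_{u^n},\qquad H_n=\KL(\gamma^*|\gamma^n)\qquad(n\ge1).
\]
The quantity $\ep H_n$ is the duality gap, and $H_n$ controls $\gamma^n-\gamma^*$ in total variation. The algorithm is a standard tool for Wasserstein barycenters, generalized incompressible flows and strictly correlated electrons \cite{BCCNP,BCN}. S.~Di Marino and A.~Gerolin \cite{DMG} proved, by compactness, that it converges for every $N$ and every bounded cost. In the applications $\ep$ is small and $N$ may be large, which leads to three questions.
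\begin{itemize}
\item[(1)] \emph{How many sweeps does the algorithm need, as a function of $N$ and $\ep$?}
\item[(2)] \emph{Does the order of the updates matter?}
\item[(3)] \emph{Is the convergence still fast for the singular Coulomb cost?}
\end{itemize}

\subsection*{Known rates of convergence}

For two marginals, the Hilbert metric gives a contraction factor that is exponentially close to $1$ in $1/\ep$ \cite{FL,CGP}. L.~Chizat, A.~Delalande and T.~Va\v{s}kevi\v{c}ius \cite{CDV} obtained the factor $1-\Theta(\ep^2)$ for semiconcave costs when one marginal has bounded log-density on a convex set. They improved it to $1-\Theta(\ep)$ after sufficiently many iterations, or under log-concavity assumptions. A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini \cite{CCGT} proved rates with polynomial dependence on $\ep$ in unbounded settings, also for two marginals.

For $N\ge3$, linear convergence for bounded costs is due to G.~Carlier \cite{Car}, with a factor of the form $1-N^{-1}e^{-CN\|c\|_\infty/\ep}$. S.~Eckstein and A.~Lakhal \cite{EL} extended his argument to general linear constraints. For greedy or randomized variants on finite spaces there are linear rates with constants exponential in $1/\ep$ \cite{KSP}, and complexity bounds polynomial in the inverse accuracy \cite{LHCJ,Aug}. According to \cite[Section 1.1]{CDV}, Di Marino announced in 2022 a factor $1-\Theta(\ep^2)$ for bounded Lipschitz costs when all marginals satisfy a Poincar\'e inequality, with a proof that extends to several marginals. We have not seen that proof, but the power $\ep^2$ in case (L) below should be credited to him. We know of no earlier result for $N\ge3$ that gives the order $\ep$, the correct dependence on $N$, or a rate for the Coulomb cost.

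\subsection{Main contributions}

We answer question (1) for three classes of costs, with upper and lower bounds that match in both $N$ and $\ep$ (Theorems \ref{thm:main} and \ref{thm:lower}). For smooth costs and regular marginals, the bound $Ne^{CN\|c\|_\infty/\ep}$ on the number of sweeps that halve the error is replaced by its true order $N^3/\ep$. For question (2), we show that in the worst case the cyclic order is slower than the random order by a factor of order at least $N^2$ (Theorem \ref{thm:random}). Question (3) has a positive answer (Theorem \ref{thm:coulomb}).

\subsection{Summary of results and main ideas of the proofs}

We write $\Var_\rho f=\frac12\iint(f(x)-f(x'))^2d\rho\,d\rho$ and $\sd_\rho f=(\Var_\rho f)^{1/2}$. A probability $\rho$ satisfies the \emph{Poincar\'e inequality} with constant $P$ if $\Var_\rho f\le P\int|\nabla f|^2d\rho$ for all Lipschitz $f$. On a metric space, $|\nabla f|(x)$ means $\limsup_{x'\to x}|f(x')-f(x)|/d(x,x')$.

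\begin{deff}\label{def:regular}
A probability $\rho$ on $\R^d$ or on a flat torus is \emph{regular} if $\beta^{-1}\mu\le\rho\le\beta\mu$ for some $\beta\ge1$ and some probability $\mu$ of one of the following types:
\begin{itemize}
\item[(a)] $\mu$ is uniform on the torus or on a bounded connected Lipschitz domain;
\item[(b)] $\mu=e^{-V}dx$ on $\R^d$ with $V$ Lipschitz, and $\mu$ satisfies Cheeger's inequality: $\int|F|\,d\mu\le A_0\int|\nabla F|\,d\mu$ for some $A_0$ and all bounded locally Lipschitz $F$ with median $0$.
\end{itemize}
\end{deff}

Log-concave measures satisfy Cheeger's inequality \cite{Bob}, so densities comparable to $e^{-a|x|}$ are regular. To each regular $\rho$ we attach a constant $R(\rho)\ge1$, defined after \eqref{eq:reg}.

We consider three sets of hypotheses, each with its own constant $\kappa$. They are required for every $i$, uniformly in the variables $x_j$, $j\ne i$.
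\begin{itemize}
\item[(B)] The oscillation of $c$ in $x_i$ is at most $\omega$. We set $\kappa=16e^{\omega/\ep}$.
\item[(L)] The cost is $L$-Lipschitz in $x_i$, and $\rho_i$ satisfies the Poincar\'e inequality with constant $P$. We set $\kappa=2PL^2/\ep^2$.
\item[(S)] The measure $\rho_i$ is regular with support $X_i$ and $R(\rho_i)\le R$. For $x_i$ in a fixed neighbourhood of $X_i$, the cost is $L$-Lipschitz in $x_i$ and $\Delta_{x_i}c\le\Lambda$ in the sense of distributions, where $\Lambda\ge0$. We set $\kappa=R(L+\Lambda)/\ep$.
\end{itemize}
Hypothesis (S) allows every Lipschitz semiconcave cost. For the barycenter cost $N^{-1}\sum_{i<j}|x_i-x_j|^2$ on a bounded domain, $L$ and $\Lambda$ do not depend on $N$.

\begin{teo}\label{thm:main}
Assume (B), (L) or (S), and let $K=\max\{\kappa,\,1,\,\bar c/(N^2\ep)\}$. Then $H_1\le\bar c/\ep$, and for all $n\ge1$ and all $i$,
\begin{equation}\label{eq:main}
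H_{n+1}\le\Big(1-\frac1{16N^3K}\Big)H_n,\qquad \Var_{\rho_i}(u_i^{n+1}-u_i^*)\le\ep^2\kappa H_n .
\end{equation}
\end{teo}

Subtracting $\inf c$ from the cost changes neither $\gamma^*$ nor $\gamma^n$. After this normalization, (B) gives $\bar c\le N\omega$ and $K=\kappa$. For bounded costs, one marginal in (L) or (S) may be arbitrary (Corollary \ref{cor:one}). The rates also persist for fine discretizations of the marginals (Corollary \ref{cor:grid}).

\begin{teo}\label{thm:lower}
There is an absolute constant $C$ such that, for every $N\ge3$ and every $\ep\le\ep_0(N)$, there exist:
\begin{itemize}
\item[(i)] a cost on $\{-1,1\}^N$ satisfying (B) with $\omega=1$, for which $\liminf_nH_n^{1/n}\ge1-Ce^{-1/\ep}/N^3$;
\item[(ii)] a cost on $(\mathbb S^1)^N$ satisfying (L) with $L=4$, for which $\liminf_nH_n^{1/n}\ge1-C\ep^2/N^3$;
\item[(iii)] a smooth cost on $(\mathbb S^1)^N$ satisfying (S) with $L=4$ and $\Lambda=7$, for which $\liminf_nH_n^{1/n}\ge1-C\ep/N^3$.
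\end{itemize}
In all three cases the marginals are uniform.
\end{teo}

\begin{teo}\label{thm:random}
Assume (B), (L) or (S), and suppose that the oscillation of $c$ in each variable is at most $\omega$. Starting from $u^1$, perform $nN$ updates with independent indices, uniform in $\{1,\dots,N\}$. The resulting potentials $u$ satisfy
\[
\E\,\KL(\gamma^*|\gamma_u)\le H_1\exp\Big(-\frac n{4N\kappa+8\omega/\ep+4}\Big).
\]
\end{teo}

\begin{teo}\label{thm:coulomb}
Let $c=\sum_{i<j}|x_i-x_j|^{-1}$, and let $\rho_1,\dots,\rho_N$ be regular measures on $\R^3$ with $R(\rho_i)\le R$. Put $M=\max_i\sup_x\int|x-y|^{-1}d\rho_i(y)$. Then, for $0<\ep\le1$ and $n\ge1$,
\[
H_{n+1}\le\Big(1-\frac{\ep}{64R(M+1)^2N^7}\Big)H_n .
\]
The potentials $u_i^n$ and $u_i^*$ have oscillation and Lipschitz constant bounded independently of $n$ and $\ep$.
\end{teo}

We do not claim that the exponent $7$ is optimal. Our hypotheses also exclude the quadratic cost on unbounded supports.

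\medskip\noindent
\emph{The variance inequality.} The first ingredient bounds the variance of the difference of two $(c,\ep)$-transforms by $\kappa$ times the relative entropy of the corresponding plans. Strong concavity estimates of this type underlie \cite{DM,CDV}, where they come from the Brascamp--Lieb or Pr\'ekopa--Leindler inequality. In case (S) we integrate by parts instead. The identities \eqref{eq:derivs} were used in this way by B.-X.~Han and Z.-N.~Zhu \cite{HZ}, who obtained an $L^1$ estimate for the heat kernel. We reach $L^2$ by inserting the square of the unknown function as a weight. Only the Laplacian of the cost appears, which suits the Coulomb interaction.

\medskip\noindent
\emph{One sweep.} With two marginals, each iterate violates only one constraint. With $N$ marginals it may violate $N-1$ of them, and relative entropy has no triangle inequality with which to compare the plans of one sweep. We take the \emph{pointwise minimum} of these $N$ plans. Its marginals lie below all the $\rho_i$ at once, and are close to them in $L^2$. Testing the error against this measure gives the contraction, without using a uniform bound on the potentials.

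\medskip\noindent
\emph{Lower bounds.} Near the solution, the algorithm is a Gauss--Seidel iteration. We construct costs for which its slowest mode mostly rotates instead of decaying. The same mechanism produces the gap between cyclic and random coordinate descent for quadratic functions, found by R.~Sun and Y.~Ye \cite{SY}.

\subsection{Organization of the paper}

Section \ref{sec:var} proves the variance inequality. Section \ref{sec:conv} contains the estimate for one sweep and the proofs of Theorems \ref{thm:main} and \ref{thm:random}. Section \ref{sec:coulomb} treats the Coulomb cost, and Section \ref{sec:lower} the lower bounds. A linearization lemma is proved in the Appendix.

\section{A variance inequality for entropic potentials}\label{sec:var}

In this section $(X,\rho)$ stands for one of the spaces $(X_i,\rho_i)$. The product of the others is replaced by an arbitrary probability space $(Y,\nu)$, and the hypotheses on $c(x,y)$ concern the variable $x$ only.

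\subsection{Interpolation of $(c,\ep)$-transforms}

Let $v_0,v_1:Y\to\R$ be measurable. Put $w=(v_1-v_0)/\ep$ and $v_t=(1-t)v_0+tv_1$, and define
\[
\Phi_t(x)=\log\int e^{(v_t-c(x,\cdot))/\ep}d\nu,\qquad p_t^x=e^{(v_t-c(x,\cdot))/\ep-\Phi_t(x)}\nu,\qquad \delta(x)=\KL(p_0^x|p_1^x).
\]
Thus $-\ep\Phi_t$ is the $(c,\ep)$-transform of $v_t$. We assume that $\Phi_0$ and $\Phi_1$ are finite, and we write $\E_t^x$ for the expectation under $p_t^x$. Our goal is the \emph{variance inequality}
\begin{equation}\label{eq:V}
\Var_\rho(\Phi_1-\Phi_0)\le\kappa\int\delta\,d\rho .
\end{equation}

The function $t\mapsto\Phi_t(x)$ is convex and continuous on $[0,1]$. It is smooth on $(0,1)$, with derivatives $\dot\Phi_t=\E_t^xw$ and $\ddot\Phi_t=\Var_{p_t^x}w$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\delta=\Phi_1-\Phi_0-\E_0^xw=\int_0^1(1-t)\ddot\Phi_t\,dt,\qquad
b:=\Phi_0-2\Phi_{1/2}+\Phi_1=\int_0^1\min\{t,1-t\}\ddot\Phi_t\,dt .
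\end{equation}
In particular $0\le b\le\delta$. Since $\Var_p f=\inf_a\int(f-a)^2dp$, we also have
\begin{equation}\label{eq:compare}
p\le Cp'\quad\Longrightarrow\quad\Var_pf\le C\Var_{p'}f .
\end{equation}
Finally, for $x,x'\in X$ and $\theta=(c(x,\cdot)-c(x',\cdot))/\ep$,
\begin{equation}\label{eq:tilt}
\Phi_t(x')-\Phi_t(x)=\log\E_t^xe^\theta,\qquad p_t^{x'}=\frac{e^\theta}{\E_t^xe^\theta}\,p_t^x .
\end{equation}

\begin{lemma}\label{lem:interp}
Suppose that $\Var_\rho\dot\Phi_t\le k\int\ddot\Phi_t\,d\rho$ for $0<t<\frac12$, and that $\Var_\rho b\le k\int b\,d\rho$. Then \eqref{eq:V} holds with $\kappa=9k$.
\end{lemma}

\begin{proof}
By the inequalities of Minkowski and Cauchy--Schwarz, and by \eqref{eq:taylor},
\[
\Var_\rho(\Phi_{1/2}-\Phi_0)\le\frac12\int_0^{1/2}\Var_\rho\dot\Phi_t\,dt\le k\int_0^{1/2}(1-t)\int\ddot\Phi_t\,d\rho\,dt\le k\int\delta\,d\rho .
\]
Also $\Var_\rho b\le k\int\delta\,d\rho$. The claim follows from $\Phi_1-\Phi_0=2(\Phi_{1/2}-\Phi_0)+b$.
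\end{proof}

\subsection{Bounded costs and Lipschitz costs}

\begin{prop}\label{prop:B}
Under (B), inequality \eqref{eq:V} holds with $\kappa=16e^{\omega/\ep}$.
\end{prop}

\begin{proof}
Let $a=\omega/\ep$, so that $|\theta|\le a$ in \eqref{eq:tilt}. If $\E^x_te^\theta\ge1$ then $p_t^{x'}\le e^ap_t^x$, and therefore
\[
(\dot\Phi_t(x')-\dot\Phi_t(x))^2\le\E_t^{x'}(w-\E_t^xw)^2\le e^a\ddot\Phi_t(x).
\]
Otherwise the same holds with $x$ and $x'$ exchanged. In both cases the left side is at most $e^a(\ddot\Phi_t(x)+\ddot\Phi_t(x'))$, so $\Var_\rho\dot\Phi_t\le e^a\int\ddot\Phi_t\,d\rho$.

Next, $\osc b\le4a$ and $b\ge0$ give $(b(x)-b(x'))^2\le4a(b(x)+b(x'))$. Hence $\Var_\rho b\le4a\int b\,d\rho$. Lemma \ref{lem:interp} applies with $k=4e^{a-1}\ge\max\{e^a,4a\}$, and $9k\le16e^a$.
\end{proof}

\begin{prop}\label{prop:L}
Let $c$ be $L$-Lipschitz in $x$.
\begin{itemize}
\item[(i)] If $\rho$ satisfies the Poincar\'e inequality with constant $P$, then \eqref{eq:V} holds with $\kappa=2PL^2/\ep^2$.
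\item[(ii)] Suppose that \eqref{eq:V} holds for $\rho$. Let $\hat\rho$ be a probability on $X$ that has a coupling with $\rho$ concentrated on $\{d(x,\hat x)\le\ep/L\}$. Then \eqref{eq:V} holds for $\hat\rho$ with constant $(e\sqrt\kappa+5)^2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $h=\Phi_1-\Phi_0$ and $\ell=Ld(x,x')/\ep$. By \eqref{eq:tilt}, $h$ is Lipschitz. Since $e^\theta$ takes values in $[e^{-\ell},e^\ell]$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
|h(x')-h(x)|\le e^\ell\,\big|\E_1^xe^\theta-\E_0^xe^\theta\big|\le e^\ell\sinh(\ell)\sqrt{2\delta(x)} .
\end{equation}
Letting $x'\to x$, we get $|\nabla h|^2\le2L^2\delta/\ep^2$. This proves (i).

If $d(x,\hat x)\le\ep/L$, then \eqref{eq:pinsker} gives $|h(x)-h(\hat x)|\le5\sqrt{\delta(\hat x)}$. Moreover $p_t^x\le e^2p_t^{\hat x}$ for all $t$, so $\delta(x)\le e^2\delta(\hat x)$ by \eqref{eq:taylor} and \eqref{eq:compare}. Integrating against the coupling,
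\[
\sd_{\hat\rho}h\le\sd_\rho h+5\Big(\int\delta\,d\hat\rho\Big)^{1/2}\le(e\sqrt\kappa+5)\Big(\int\delta\,d\hat\rho\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Costs with Laplacian bounded above}

Let $\rho$ be regular, with $\mu$ and $\beta$ as in Definition \ref{def:regular}. There is a constant $A\ge1$, depending only on $\mu$, such that
\begin{equation}\label{eq:reg}
\int f^2d\mu\le A\int|f||\nabla f|\,d\mu,\qquad\int f^2\dive\xi\,d\mu\le A\int|f||\nabla f|\,d\mu .
\end{equation}
Here $f$ is any bounded locally Lipschitz function on $X$ with $\mu$-median $0$, and $\xi$ is any $C^1$ vector field with $|\xi|\le1$ and bounded divergence. We set $R(\rho)=36A^2\beta^2$.

The first inequality in \eqref{eq:reg} is Cheeger's inequality, which is classical in case (a), applied to $F=f|f|$. For the second, integrate by parts, using a cutoff at infinity in case (b). This bounds the left side by $2\int|f||\nabla f|\,d\mu$ plus a remainder. The remainder is $0$ on the torus, $\operatorname{Lip}(V)\int f^2d\mu$ in case (b), and $|\Omega|^{-1}\int_{\partial\Omega}f^2$ on a domain $\Omega$. It is controlled by the first inequality and, on a domain, by the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$.

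When differentiation in $x$ under the integral sign is permitted, we have
\begin{equation}\label{eq:derivs}
\nabla\Phi_t=-\frac1\ep\E_t^x\nabla_xc,\qquad
\nabla\dot\Phi_t=-\frac1\ep\Cov_{p_t^x}(w,\nabla_xc),\qquad
\Delta\Phi_t=I_t-\frac1\ep\E_t^x\Delta_xc,
\end{equation}
where $I_t=\ep^{-2}\,\E_t^x|\nabla_xc-\E_t^x\nabla_xc|^2$. The next lemma asks for bounds on the cost only on average. This will be needed for the Coulomb cost.

\begin{lemma}\label{lem:S}
Let $\rho$ be regular. Suppose that, near $X$, the functions $\Phi_t$ $(0\le t\le1)$ are $C^2$ and the functions $\dot\Phi_t$ $(0<t<1)$ are $C^1$. Suppose also that \eqref{eq:derivs} holds, that each $\Delta\Phi_t$ is bounded, and that
\[
\E_t^x|\nabla_xc|^2\le L^2,\qquad\E_t^x\Delta_xc\le\Lambda\qquad\text{for all }t\in[0,1],\ x\in X,
\]
with $L>0$ and $\Lambda\ge0$. Then \eqref{eq:V} holds with $\kappa=R(\rho)(L+\Lambda)/\ep$.
\end{lemma}

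\begin{proof}
We check the hypotheses of Lemma \ref{lem:interp} for $\mu$. Fix $t\in(0,\frac12)$. We may assume $\int\ddot\Phi_t\,d\mu<\infty$. Subtract a $\mu$-median from $\dot\Phi_t$, truncate at the levels $\pm T$, and call the result $f$. Put $J=\int|f||\nabla f|\,d\mu$. By \eqref{eq:derivs}, $|\nabla f|^2\le\ddot\Phi_tI_t$ almost everywhere. Since $I_t\le L^2/\ep^2$, the number $J$ is finite.

We have $I_t\le\Delta\Phi_t+\Lambda/\ep$ and $|\nabla\Phi_t|\le L/\ep$. So \eqref{eq:reg}, with $\xi=\ep\nabla\Phi_t/L$, gives $\int f^2I_t\,d\mu\le A(L+\Lambda)J/\ep$. By Cauchy--Schwarz,
\[
J^2\le\int\ddot\Phi_t\,d\mu\int f^2I_t\,d\mu\le\frac{A(L+\Lambda)}\ep\,J\int\ddot\Phi_t\,d\mu .
\]
Combining this with $\int f^2d\mu\le AJ$ and letting $T\to\infty$, we obtain
\[
\Var_\mu\dot\Phi_t\le\frac{A^2(L+\Lambda)}\ep\int\ddot\Phi_t\,d\mu .
\]

Now let $m$ be a $\mu$-median of $b$. We have $|\nabla b|\le4L/\ep$. The first inequality in \eqref{eq:reg}, applied to truncations of $b-m$, gives
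\[
\Var_\mu b\le\frac{4AL}\ep\int|b-m|\,d\mu\le\frac{4AL}\ep\int b\,d\mu .
\]
The last step holds because $m$ minimizes $a\mapsto\int|b-a|\,d\mu$ and $b\ge0$.

Lemma \ref{lem:interp} now gives \eqref{eq:V} for $\mu$, with constant $36A^2(L+\Lambda)/\ep$. The functions $\Phi_t$ and $\delta\ge0$ do not depend on the measure on $X$. By \eqref{eq:compare}, passing from $\mu$ to $\rho$ costs a factor $\beta^2$.
\end{proof}

\begin{prop}\label{prop:S}
Under (S), inequality \eqref{eq:V} holds with $\kappa=R(L+\Lambda)/\ep$.
\end{prop}

\begin{proof}
Mollify $c$ in $x$ at a small scale $\eta$. Near $X$ the new cost satisfies $|c^\eta-c|\le L\eta$, $|\nabla_xc^\eta|\le L$ and $\Delta_xc^\eta\le\Lambda$. Its higher derivatives in $x$ are bounded uniformly in $y$. Hence Lemma \ref{lem:S} applies to $c^\eta$. We have $|\Phi_t^\eta-\Phi_t|\le L\eta/\ep$, and $\delta^\eta\le e^{2L\eta/\ep}\delta$ by \eqref{eq:taylor} and \eqref{eq:compare}. Let $\eta\to0$.
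\end{proof}

\section{Convergence rate of the Sinkhorn / IPFP algorithm}\label{sec:conv}

\subsection{The dual functional and existence of potentials}

We begin with standard identities; see \cite{Csi,DMG}. Call $u$ \emph{admissible} if each $u_i$ is real valued and $\rho_i$-integrable, and $\gamma_u$ is a probability. Write
\[
D(u)=\sum_i\int u_i\,d\rho_i,\qquad\bar u_i=u_i-\int u_i\,d\rho_i .
\]
Jensen's inequality gives $D(u)\le\bar c$ for admissible $u$.

Under (B), (L) or (S), if $\gamma_u$ is finite then $\F_i(u)$ is finite everywhere. It inherits the oscillation bound or the Lipschitz bound of $c$, by \eqref{eq:tilt}. The Poincar\'e and Cheeger inequalities imply finite first moments. Thus all iterates are admissible from the first update on.

Let $u'$ be obtained from an admissible $u$ by updating the index $i$. Let $r_i$ be the density, with respect to $\rho_i$, of the $i$-th marginal of $\gamma_u$. Then $u_i'=u_i-\ep\log r_i$, the $i$-th marginal of $\gamma_{u'}$ is $\rho_i$, and
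\begin{equation}\label{eq:step}
D(u')-D(u)=-\ep\int\log r_i\,d\rho_i=\ep\KL(\gamma_{u'}|\gamma_u)\ge0 .
\end{equation}
The very first update produces $\F_1(0)\ge0$. Therefore
\begin{equation}\label{eq:Dbounds}
0\le D(u)\le\bar c\qquad\text{at every stage of the algorithm.}
\end{equation}

Suppose that $u^*$ is admissible and that $\gamma^*=\gamma_{u^*}$ is a coupling. On couplings, the functional in \eqref{eq:primal} equals $\ep\KL(\gamma|\gamma^*)+D(u^*)$, so $\gamma^*$ is its unique minimizer. Also $u_i^*=\F_i(u^*)$ almost everywhere, and
\begin{equation}\label{eq:gap}
\ep\KL(\gamma^*|\gamma_u)=D(u^*)-D(u)\qquad\text{for every admissible }u .
\end{equation}
In particular the error decreases at each update, and $H_1\le\bar c/\ep$. For bounded costs such a $u^*$ exists by \cite[Section 4]{DMG}. The next lemma covers our other cases.

\begin{lemma}\label{lem:exist}
Suppose that the $\rho_i$ have finite first moments, that the iterates are admissible, and that the functions $u_i^n$ have a common Lipschitz constant. Then there is an admissible $u^*$ with $\gamma_{u^*}\in\Pi(\rho_1,\dots,\rho_N)$, and $\bar u_i^n\to\bar u_i^*$ pointwise along a subsequence.
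\end{lemma}

\begin{proof}
We have $|\bar u_i^n(x)|\le C\int d(x,\cdot)\,d\rho_i$. Along a subsequence, the $\bar u_i^n$ therefore converge uniformly on compact sets and in $L^1(\rho_i)$. Define $u^*$ by adding the constant $\lim_nD(u^n)$ to one component of the limit. Since $c\ge0$, the densities of $\gamma^n$ converge to that of $\gamma_{u^*}$ uniformly on compact sets.

By \eqref{eq:step}, \eqref{eq:Dbounds} and Pinsker's inequality, the total variation distance between consecutive plans tends to $0$. So the $i$-th marginal of $\gamma^n$ tends to $\rho_i$ in total variation for every $i$, and $(\gamma^n)$ is tight. It follows that $\gamma_{u^*}$ has mass $1$. By Scheff\'e's lemma it is the limit of the subsequence in total variation, and hence it is a coupling.
\end{proof}

\subsection{Contraction in one sweep}

\begin{teo}\label{thm:sweep}
Let $u^*$ be as above. Let $u^{(0)},\dots,u^{(N)}$ be admissible, with $u^{(k)}$ obtained from $u^{(k-1)}$ by updating the index $k$. Put
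\[
H=\KL(\gamma^*|\gamma_{u^{(0)}}),\qquad H'=\KL(\gamma^*|\gamma_{u^{(N)}}),\qquad h_i=(u_i^{(N)}-u_i^*)/\ep .
\]
If $K\ge\max\{1,H/N^2\}$ and $\sum_i\sd_{\rho_i}h_i\le N\sqrt{KH}$, then $H'\le\big(1-\frac1{16N^3K}\big)H$.
\end{teo}

\begin{proof}
Let $g_k$ and $g_*$ be the densities of $\gamma_{u^{(k)}}$ and $\gamma^*$ with respect to $\rho^N$. They are positive almost everywhere. Let $e_k=\KL(\gamma_{u^{(k)}}|\gamma_{u^{(k-1)}})$. By \eqref{eq:step} and \eqref{eq:gap}, $\sum_ke_k=H-H'$. Define
\[
g=\min_{1\le k\le N}g_k,\qquad G=\sum_{k=2}^N\big|\sqrt{g_k}-\sqrt{g_{k-1}}\big|,\qquad s=\|G\|_{L^2(\rho^N)} .
\]
Then $0\le\sqrt{g_i}-\sqrt g\le G$ for $1\le i\le N$. Since $\int(\sqrt{g_k}-\sqrt{g_{k-1}})^2d\rho^N\le e_k$, we have
\begin{equation}\label{eq:s}
s^2\le(N-1)(H-H').
\end{equation}
If $s>\frac14$, then $H-H'\ge\frac1{16N}\ge\frac H{16N^3K}$ and we are done. Assume from now on that $s\le\frac14$.

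\emph{The marginals of $g$.} Let $q_i(x_i)$ be the integral of $g$ over the variables other than $x_i$. The same integral of $g_i$ equals $1$, so $q_i\le1$. The triangle inequality in $L^2$ of those variables gives $\|1-\sqrt{q_i}\|_{L^2(\rho_i)}\le s$. Consequently
\[
\|1-q_i\|_{L^2(\rho_i)}\le2s\quad\text{for every }i,\qquad m:=\int g\,d\rho^N\ge(1-s)^2\ge\tfrac12 .
\]

\emph{Testing the error against $g$.} Let $S=\log(g_N/g_*)=\sum_ih_i$. By \eqref{eq:gap}, $S=\sum_i\bar h_i-H'$. Hence
\begin{equation}\label{eq:upper}
\int gS\,d\rho^N=\sum_i\int\bar h_i(q_i-1)\,d\rho_i-mH'\le2sN\sqrt{KH}-\tfrac12H' .
\end{equation}
For a lower bound we use $t\log t\ge t-1$ for $t>0$, together with
\[
t\log t\le t-1+2(1-\sqrt t)^2\qquad(0<t\le1).
\]
To check the latter, put $t=a^2$. The right side minus the left side vanishes at $a=1$, and its derivative in $a$ is $-4(1-a+a\log a)\le0$. Applying the two inequalities to $g/g_*$ and to $g/g_N\le1$ respectively, we find
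\[
gS=g\log\frac g{g_*}-g\log\frac g{g_N}\ge g_N-g_*-2\big(\sqrt{g_N}-\sqrt g\big)^2 .
\]
Thus $\int gS\,d\rho^N\ge-2s^2$.

\emph{Conclusion.} Comparing with \eqref{eq:upper},
\[
H'\le4sN\sqrt{KH}+4s^2\le\tfrac12H+(8N^2K+4)s^2 .
\]
Add $H-H'$ to both sides and use \eqref{eq:s}. This gives
\[
H\le\big[(16N^2K+8)(N-1)+2\big](H-H')\le16N^3K\,(H-H').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u^{(0)}=u^n$, so that $u^{(N)}=u^{n+1}$. Fix $i$ and apply Section \ref{sec:var} with
\[
X=X_i,\qquad\nu=\bigotimes_{j\ne i}\rho_j,\qquad v_0=\sum_{j\ne i}u_j^*,\qquad v_1=\sum_{j\ne i}u_j^{(i)} .
\]
Since $u_i^{(N)}=u_i^{(i)}$, we have $h_i=\Phi_0-\Phi_1$. Both $\gamma^*$ and $\gamma_{u^{(i)}}$ have $i$-th marginal $\rho_i$, and their conditional laws given $x_i=x$ are $p_0^x$ and $p_1^x$. By Proposition \ref{prop:B}, \ref{prop:L} or \ref{prop:S}, and by the chain rule for relative entropy,
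\begin{equation}\label{eq:varh}
\Var_{\rho_i}h_i\le\kappa\int\delta\,d\rho_i=\kappa\KL(\gamma^*|\gamma_{u^{(i)}})\le\kappa H_n .
\end{equation}
This is the second inequality in \eqref{eq:main}. Since $H_n\le\bar c/\ep\le N^2K$, Theorem \ref{thm:sweep} gives the first.
\end{proof}

\subsection{Irregular and discrete marginals}

\begin{cor}\label{cor:one}
Suppose that the oscillation of $c$ in each variable is at most $\omega$, and that (L) or (S) holds for $i=1,\dots,N-1$. Then, for every $\rho_N$, the first inequality in \eqref{eq:main} holds with $K=9\max\{\kappa,\omega/\ep,1\}$.
\end{cor}

\begin{proof}
We may assume $\inf c=0$, so that $H_n\le N\omega/\ep$. Estimate \eqref{eq:varh} holds for $i<N$. For $i=N$ we have $w=\sum_{j<N}h_j$, and \eqref{eq:taylor} reads $-h_N=\E_0^xw+\delta$. The first term is a conditional expectation of $w$ under $\gamma^*$, so its standard deviation is at most $(N-1)\sqrt{\kappa H_n}$. The second satisfies $0\le\delta\le\osc w\le2N\omega/\ep$ and $\int\delta\,d\rho_N\le H_n$. Therefore
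\[
\sum_i\sd_{\rho_i}h_i\le2(N-1)\sqrt{\kappa H_n}+\sqrt{2N\omega H_n/\ep}\le N\sqrt{KH_n},
\]
and Theorem \ref{thm:sweep} applies.
\end{proof}

For $N=2$, a Poincar\'e inequality for a single marginal thus gives the factor $1-\Theta(\ep^2)$. For Lipschitz costs and this rate, this confirms a conjecture in \cite[Remark 3.1]{CDV}.

\begin{cor}\label{cor:grid}
Assume (L) or (S). Let $\hat\rho_i$ be probabilities on $X_i$ with $W_\infty(\rho_i,\hat\rho_i)\le\ep/L$. Then Theorem \ref{thm:main} holds for the marginals $\hat\rho_i$, with $\kappa$ replaced by $(e\sqrt\kappa+5)^2$ and $\bar c$ computed from the $\hat\rho_i$.
\end{cor}

\begin{proof}
The measure $\nu$ in Section \ref{sec:var} is arbitrary. So Proposition \ref{prop:L}(ii) gives \eqref{eq:varh} for the new marginals, and the rest of the proof is unchanged.
\end{proof}

The rate on a grid of mesh at most of order $\ep/L$ therefore does not depend on the number of grid points.

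\subsection{Updates in random order}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $u$ be the current state, $H=\KL(\gamma^*|\gamma_u)$ and $a=2\omega/\ep$. With $r_i$ as in \eqref{eq:step}, updating the index $i$ decreases $H$ by
\[
e_i=\int(r_i-1-\log r_i)\,d\rho_i\ge\int(\sqrt{r_i}-1)^2d\rho_i .
\]
Put $h_i=(\F_i(u)-u_i^*)/\ep$, so that $(u_i-u_i^*)/\ep=h_i+\log r_i$. As in \eqref{eq:varh}, $\Var_{\rho_i}h_i\le\kappa H$. Both $h_i$ and $\log r_i$ have oscillation at most $a$. Hence $|\bar h_i|\le a$ and, since $\int r_i\,d\rho_i=1$, also $\log r_i\le a$. Now
\[
H\le\KL(\gamma^*|\gamma_u)+\KL(\gamma_u|\gamma^*)=\sum_i\int(\bar h_i+\log r_i)(r_i-1)\,d\rho_i .
\]
Writing $r-1=2(\sqrt r-1)+(\sqrt r-1)^2$, we get $\int\bar h_i(r_i-1)\,d\rho_i\le2\sqrt{\kappa He_i}+ae_i$. For the other term we use
\[
t(e^t-1)\le(2+t^+)(e^t-1-t).
\]
This is equivalent to $t/2\le\tanh(t/2)$ for $t\le0$, and to $e^t\ge1+t+t^2/2$ for $t\ge0$. It gives $\int(r_i-1)\log r_i\,d\rho_i\le(2+a)e_i$. With $E=\sum_ie_i$, we obtain
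\[
H\le2\sqrt{N\kappa HE}+(2a+2)E,\qquad\text{hence}\qquad H\le(4N\kappa+4a+4)E .
\]
A random update decreases $H$ by $E/N$ on average. Iterating $nN$ times proves the theorem.
\end{proof}

\section{The Coulomb cost}\label{sec:coulomb}

We work under the hypotheses of Theorem \ref{thm:coulomb}. Regular measures have bounded densities, so $M<\infty$. Put $\Gamma=\binom N2M$. For every value of $x_i$, the integral of $c$ over the other variables is at most $\Gamma$. In particular $\bar c\le\Gamma$.

For $\ep=0$, bounded Lipschitz optimal potentials were obtained in \cite{BCD,CDS}; see also \cite{Lel} for the potential theory of the dual problem. We need such bounds along the whole iteration.

\begin{lemma}\label{lem:cbound}
At every stage of the algorithm, $-N\Gamma\le\bar u_i\le\Gamma$ on $\R^3$ for all $i$.
\end{lemma}

\begin{proof}
This is true for $u^0=0$. Suppose that it holds for $u$, and let $u'$ be obtained by updating $i$. From $c\ge0$ and Jensen's inequality,
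\[
-\sum_{j\ne i}\sup u_j\le u_i'\le\Gamma-\sum_{j\ne i}\int u_j\,d\rho_j .
\]
So $u'$ is admissible, and $0\le D(u')\le\Gamma$ by \eqref{eq:Dbounds}. Subtracting the mean of $u_i'$ gives $-(N-1)\Gamma-D(u')\le\bar u_i'\le\Gamma-D(u')$.
\end{proof}

\begin{lemma}\label{lem:cgrad}
Fix $i$ and $x_i\in\R^3$. Let $u_j$, $j\neq i$, be bounded functions with $\bar u_j\le\Gamma$. Let $p$ be the probability proportional to $e^{(\sum_{j\ne i}u_j-c)/\ep}\bigotimes_{j\ne i}\rho_j$. Then
\[
\|\nabla_{x_i}c\|_{L^2(p)}\le4N^4(M+\ep)^2 .
\]
\end{lemma}

\begin{proof}
Let $U_j=\sum_{k\ne j}|x_j-x_k|^{-1}$. For $j\ne i$, the conditional law of $x_j$ given the other points is $Z^{-1}e^{(\bar u_j-U_j)/\ep}\rho_j$. Jensen's inequality gives $Z\ge e^{-(N-1)M/\ep}$. Hence
\[
\int e^{U_j/\ep}dp\le e^{(\Gamma+(N-1)M)/\ep}\le e^{N^2M/\ep}.
\]
So $U=\max_{j\ne i}U_j$ satisfies $p(U>N^2M+\ep\log N+\ep\tau)\le e^{-\tau}$ for $\tau\ge0$. It follows that
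\[
\|U\|_{L^4(p)}\le N^2M+\ep(\log N+24^{1/4})\le N^2(M+\ep).
\]
Let $x_j$ be a point nearest to $x_i$. For $k\ne i,j$ we have $|x_j-x_k|\le2|x_i-x_k|$. Therefore $U_i\le2U_j\le2U$, and $|\nabla_{x_i}c|\le U_i^2\le4U^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coulomb}]
The function $z\mapsto e^{-1/(\ep|z|)}$ is smooth on $\R^3$, with bounded derivatives. For bounded potentials we may therefore differentiate under the integral sign, and \eqref{eq:derivs} holds. Moreover $\Delta_{x_i}c=0$ outside the null set on which two points coincide.

Put $L=4N^4(M+1)^2$. By Lemmas \ref{lem:cbound} and \ref{lem:cgrad}, all the iterates are $L$-Lipschitz. Lemma \ref{lem:exist} then provides $u^*$, which is $L$-Lipschitz and obeys the bounds of Lemma \ref{lem:cbound}.

The condition $\bar u_j\le\Gamma$ is preserved by convex combinations. So Lemma \ref{lem:cgrad} applies to all the measures $p_t^x$ that arise in the proof of Theorem \ref{thm:main}, and $0\le\Delta\Phi_t=I_t\le L^2/\ep^2$. Lemma \ref{lem:S} with $\Lambda=0$ gives \eqref{eq:varh} with $\kappa=RL/\ep$. Since $\kappa\ge1$ and $H_n\le\Gamma/\ep\le N^2\kappa$, Theorem \ref{thm:sweep} applies with $K=\kappa$.
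\end{proof}

\section{Optimality of the rates}\label{sec:lower}

In this section each $X_i$ is the unit circle $\mathbb S^1\subset\mathbb C$ or the set $\{-1,1\}$, with the uniform measure. The cost is continuous, and the probability $\gamma^*$ proportional to $e^{-c/\ep}\rho^N$ has uniform marginals. Expectations are taken under $\gamma^*$.

Let $\mathcal E=\prod_i\big(C(X_i)/\R\big)$, with the norm $\|h\|=\max_i\osc h_i$. The \emph{linearized sweep} $\mathcal M:\mathcal E\to\mathcal E$ performs the updates
\begin{equation}\label{eq:lin}
h_i\leftarrow-\sum_{j\ne i}\E[h_j(x_j)\,|\,x_i],\qquad i=1,\dots,N\text{ in turn}.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:lin}
Let $r>0$ be smaller than the spectral radius of $\mathcal M$. There is a smooth $h\in\mathcal E$ such that, for all small $t>0$, the Sinkhorn iterates for the cost $c-t\ep\sum_ih_i(x_i)$ satisfy $\liminf_nH_n^{1/n}\ge r^2$.
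\end{lemma}

The perturbed cost is made nonnegative by adding a constant. To prove Theorem \ref{thm:lower}, it is therefore enough to find costs that satisfy its bounds strictly and for which $\mathcal M$ has a complex eigenvalue of modulus close to $1$.

\subsection{Lipschitz costs and smooth costs}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii) and (iii)]
Let $\alpha=1$ and $\phi(z)=|z|$ in case (ii). Let $\alpha=2$ and $\phi(z)=\sqrt{1+|z|^2}-1$ in case (iii). With $\zeta=e^{2\pi\mathrm i/N}$ and indices modulo $N$, define
\[
W(x)=\sum_{j=1}^N\zeta^{-j}x_j,\qquad c(x)=\sum_{j=1}^N\phi(x_{j+1}-x_j)+\phi(W(x)).
\]
Each variable occurs in three terms, so $c$ is $3$-Lipschitz in it. For $\alpha=2$ the second derivative in each angle is at most $6$. The cost is invariant under a common rotation of the $x_j$ and under the cyclic shift of the indices. Hence $\gamma^*$ has uniform marginals, and
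\[
\E[x_{j-k}\,|\,x_j]=a_kx_j,\qquad\text{where }a_k=\E[x_{j-k}\overline{x_j}]\text{ does not depend on }j .
\]

Put $Q(z)=\sum_{k=0}^{N-1}a_kz^k$. Expanding $|W|^2$ gives $\E|W|^2=NQ(\zeta)$. On functions of the form $h_j=\beta_jx_j$, the successive updates \eqref{eq:lin} produce coefficients $\beta_{N+1},\beta_{N+2},\dots$ through the recursion $\sum_{k=0}^{N-1}a_k\beta_{m-k}=0$. If $Q(z)=0$, then $\beta_m=z^{-m}$ is a solution. Thus $z^{-N}$ is an eigenvalue of $\mathcal M$ for every root $z$ of $Q$.

\emph{Location of a root.} Let $\ep\to0$ with $N$ fixed. The cost vanishes only when all the $x_j$ are equal, so $a_k\to1$ and $Q\to Q_0(z)=(z^N-1)/(z-1)$. The root $\zeta$ of $Q_0$ is simple, with $Q_0'(\zeta)=N/(\zeta(\zeta-1))$. So $Q$ has a root $z\to\zeta$, and $Q(\zeta)=(\zeta-z)(Q_0'(\zeta)+o(1))$. This gives
\begin{equation}\label{eq:root}
\frac z\zeta=1+\frac{Q(\zeta)}N\big(1-\zeta+o(1)\big),\qquad
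|z|^{-2N}=1-2Q(\zeta)\Big(1-\cos\frac{2\pi}N+o(1)\Big).
\end{equation}

\emph{Size of $Q(\zeta)$.} Write $x_j=x_N\exp(\mathrm i\ep^{1/\alpha}y_j)$, with $y_N=0$ and $|\ep^{1/\alpha}y_j|\le\pi$. Let $\ell(y)=\sum_j\zeta^{-j}y_j$. This map sends $\R^{N-1}$ onto $\mathbb C$, because $N\ge3$. As $\ep\to0$,
\[
\frac c\ep\to\frac1\alpha\sum_j|y_{j+1}-y_j|^\alpha+\frac1\alpha|\ell(y)|^\alpha,\qquad\ep^{-1/\alpha}|W|\to|\ell(y)| .
\]
Dominated convergence applies, since $c/\ep\ge|y|^\alpha/C_N$ and $\ep^{-1/\alpha}|W|\le C_N|y|$. Let $\psi$ be the density of the image under $\ell$ of the measure $\exp(-\frac1\alpha\sum_j|y_{j+1}-y_j|^\alpha)\,dy$. It is even, and log-concave by Pr\'ekopa's theorem. So it is nonincreasing along rays, and its angular average $\psi_0(r)$ is nonincreasing. By Chebyshev's inequality for monotone functions,
\[
\lim_{\ep\to0}\ep^{-2/\alpha}\,\E|W|^2
=\frac{\int_0^\infty r^3e^{-r^\alpha/\alpha}\psi_0(r)\,dr}{\int_0^\infty re^{-r^\alpha/\alpha}\psi_0(r)\,dr}
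\le\frac{\int_0^\infty r^3e^{-r^\alpha/\alpha}dr}{\int_0^\infty re^{-r^\alpha/\alpha}dr}\le6 .
\]

Thus $0<Q(\zeta)\le(6+o(1))\ep^{2/\alpha}/N$. We have $2(1-\cos\frac{2\pi}N)\le4\pi^2/N^2$ and $24\pi^2<240$. So \eqref{eq:root} gives $|z^{-N}|^2>1-240\,\ep^{2/\alpha}/N^3$ for small $\ep$. Lemma \ref{lem:lin} concludes the proof.
\end{proof}

\subsection{Bounded costs}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Variables on which the cost does not depend do not affect the nonzero eigenvalues of $\mathcal M$. We may therefore assume $N=3m$. Split the indices into three consecutive blocks of length $m$, and let $k_1,k_2,k_3$ count the coordinates equal to $+1$ in each block. With $q=3e^{-1/\ep}<1$, define
\[
\gamma^*(x)\propto q^{\max_lk_l-\min_lk_l}\prod_{l=1}^3\big(2^{k_l}+2^{m-k_l}\big),\qquad c=-\ep\log\gamma^* .
\]
Changing one coordinate changes $c$ by at most $\ep\log(2/q)<1$. The symmetry $x\mapsto-x$ shows that the marginals are uniform and that $\E[x_j|x_i]=\Sigma_{ij}x_i$, where $\Sigma_{ij}=\E[x_ix_j]$. In the coordinates $h_i=\beta_ix_i$ we have $\mathcal M=I-G^{-1}\Sigma$, where $G$ is the lower triangular part of $\Sigma$, diagonal included. We let $q\to0$ with $m$ fixed, and denote the limits by $\Sigma_0$ and $G_0$.

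\emph{The small eigenvalue of $\Sigma$.} Let $V$ be the plane of vectors that are constant on blocks and have sum zero. Listing the values on the three blocks, an orthonormal basis of $V$ is
\[
f_1=(1,-1,0)/\sqrt{2m},\qquad f_2=(1,1,-2)/\sqrt{6m}.
\]
The measure $\gamma^*$ is invariant under permutations within a block and under permutations of the blocks. Hence $\Sigma$ acts on $V$ as a scalar, namely $\lambda=\frac2m\E(k_1-k_2)^2>0$. The law of $(k_1,k_2,k_3)$ is proportional to $q^{\max_lk_l-\min_lk_l}\prod_l\nu(k_l)$, where $\nu(k)=\binom mk(2^k+2^{m-k})$. H\"older's inequality gives $\sum_k\nu(k)^2\nu(k\pm1)\le\sum_k\nu(k)^3$. So $\E(k_1-k_2)^2\le4q+O(q^2)$, and
\[
\lambda\le(8+o(1))\,q/m .
\]

\emph{The limit matrices.} At $q=0$ the three counts have a common value $k$, with law proportional to $\nu^3$, and the blocks are independent given $k$. Two coordinates in different blocks then have correlation $\sigma=\E(2k/m-1)^2>0$. As $m\to\infty$, the ratio $k/m$ concentrates at $1/3$ and $2/3$, so $\sigma\to1/9$. Thus $\sigma$ is bounded below by an absolute constant.

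The matrix $\Sigma_0$ vanishes on $V$ and acts as $3m\sigma$ on constant vectors. If $m\ge2$, it acts as $1-(\Sigma_0)_{12}>0$ on vectors with zero sum in each block. So $\Sigma_0$ is invertible on $V^\perp$.

Let $G_V$ be the compression of $G_0$ to $V$. Since $G_0+G_0^T=I+\Sigma_0$, the symmetric part of $G_V$ is $\frac12I$. Only pairs of indices in different blocks contribute to the antisymmetric part, and summing them gives
\[
f_1^T(G_0-G_0^T)f_2=-\frac{2m^2\sigma}{\sqrt{2m}\sqrt{6m}}=-\frac{m\sigma}{\sqrt3}.
\]
The eigenvalues of $G_V$ are therefore $g_\pm=\frac12\pm\mathrm i\frac{m\sigma}{2\sqrt3}$, and $\operatorname{Re}(1/g_\pm)\le6/(m\sigma)^2$.

\emph{The slow eigenvalue of $\mathcal M$.} Write $\Sigma-\lambda\tau G$ in blocks along $V\oplus V^\perp$, and divide the first two rows by $\lambda$. This shows that, as polynomials in $\tau$,
\[
\lambda^{-2}\det(\Sigma-\lambda\tau G)\longrightarrow\det(I-\tau G_V)\,\det(\Sigma_0|_{V^\perp}).
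\]
By Hurwitz's theorem the left side has a root $\tau\to1/g_+$. Then $1-\lambda\tau$ is an eigenvalue of $\mathcal M$, and
\[
|1-\lambda\tau|^2\ge1-2\lambda\operatorname{Re}\tau\ge1-\frac{(96+o(1))\,q}{\sigma^2m^3}.
\]
Lemma \ref{lem:lin} concludes the proof.
\end{proof}

In these three examples, Theorem \ref{thm:random} halves the expected error in $O(N\kappa)$ rounds of $N$ updates. In the long run, the cyclic order needs at least a constant times $N^3\kappa$ sweeps for each halving.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Let $T:\mathcal E\to\mathcal E$ perform the updates $h_i\leftarrow-\log\E[e^{\sum_{j\ne i}h_j}\,|\,x_i]$ for $i=1,\dots,N$ in turn. Then $T(0)=0$, and $T$ is Fr\'echet differentiable at $0$ with derivative $\mathcal M$. The operator $\mathcal M$ is compact, because the conditional expectations have continuous kernels. For the cost $c-\ep\sum_ih_i$ the minimizer is still $\gamma^*$, and $S_n=\log(d\gamma^n/d\gamma^*)$ equals $\sum_i(T^nh)_i$ up to a constant.

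Let $\|h\|\le1$. In what follows the constants may depend on $c$, $N$ and $\ep$, but not on $h$ or $n$. The sequence $T^nh$ is bounded in $\mathcal E$. Since $\E e^{S_n}=1$, we have $\|S_n\|_\infty\le N\|T^nh\|$. Now $H_n=\E(e^{S_n}-1-S_n)$, and the density of $\gamma^*$ is bounded above and below. Therefore
\[
C^{-1}\sum_i\Var_{\rho_i}(T^nh)_i\le H_n\le C\|T^nh\|^2 .
\]
The conditional densities are bounded as well, so $\|Tf\|^2\le C\sum_i\Var_{\rho_i}f_i$ for $f$ in a bounded subset of $\mathcal E$. Since $H_n$ is nonincreasing, we obtain
\begin{equation}\label{eq:stable}
\|Th\|\le C\|h\|,\qquad\|T^{n+1}h\|^2\le CH_n\le CH_1\le C'\|h\|^2\quad(n\ge1).
\end{equation}
In particular, an orbit that starts close to $0$ stays close to $0$.

We finish with the usual invariant cone argument. Let $r_0>r$ be the spectral radius of $\mathcal M$. Split $\mathcal E=\mathcal E_1\oplus\mathcal E_2$ into invariant subspaces, where $\mathcal E_1$ is the finite-dimensional real spectral subspace of the eigenvalues of modulus $r_0$. Let $P_1,P_2$ be the projections. After increasing $r$ within $(0,r_0)$, we may assume that the spectral radius on $\mathcal E_2$ is less than $r$. There are then $\eta>0$ and an equivalent norm with $|f|=\max\{|P_1f|,|P_2f|\}$ such that
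\[
|\mathcal MP_1f|\ge(r+\eta)|P_1f|,\qquad|\mathcal MP_2f|\le(r-\eta)|P_2f| .
\]
Near $0$ we have $|Tf-\mathcal Mf|\le\eta|f|$. If such an $f$ lies in the cone $\{|P_2f|\le|P_1f|\}$, then $|P_1Tf|\ge r|f|\ge|P_2Tf|$, so $Tf$ lies in the cone too. The cone has nonempty interior, and hence contains a smooth $h\ne0$. For small $t>0$, \eqref{eq:stable} keeps the whole orbit of $th$ near $0$, and so $|T^n(th)|\ge r^n|th|$ for all $n$. Using \eqref{eq:stable} once more, $\liminf_nH_n^{1/n}\ge r^2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aug} B.~Augustino, Y.~Sun, A.~Acharya, S.~Chakrabarti, J.~L.~Kim, S.~H.~Sureshbabu and C.~Che, \emph{Faster algorithms for multimarginal optimal transport}, arXiv:2608.09513.

\bibitem{BCCNP} J.-D.~Benamou, G.~Carlier, M.~Cuturi, L.~Nenna and G.~Peyr\'e, \emph{Iterative Bregman projections for regularized transportation problems}, SIAM J. Sci. Comput., 37 (2015).

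\bibitem{BCN} J.-D.~Benamou, G.~Carlier and L.~Nenna, \emph{A numerical method to solve optimal transport problems with Coulomb cost}, arXiv:1505.01136.

\bibitem{Bob} S.~G.~Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab., 27 (1999).

\bibitem{BCD} G.~Buttazzo, T.~Champion and L.~De Pascale, \emph{Continuity and estimates for multimarginal optimal transportation problems with singular costs}, Appl. Math. Optim., 78 (2018).

\bibitem{Car} G.~Carlier, \emph{On the linear convergence of the multimarginal Sinkhorn algorithm}, SIAM J. Optim., 32 (2022).

\bibitem{CGP} Y.~Chen, T.~Georgiou and M.~Pavon, \emph{Entropic and displacement interpolation: a computational approach using the Hilbert metric}, SIAM J. Appl. Math., 76 (2016).

\bibitem{CCGT} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini, \emph{A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm}, arXiv:2412.09235.

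\bibitem{CDV} L.~Chizat, A.~Delalande and T.~Va\v{s}kevi\v{c}ius, \emph{Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings}, arXiv:2407.01202.

\bibitem{CDS} M.~Colombo, S.~Di Marino and F.~Stra, \emph{Continuity of multimarginal optimal transport with repulsive cost}, SIAM J. Math. Anal., 51 (2019).

\bibitem{Csi} I.~Csisz\'ar, \emph{$I$-divergence geometry of probability distributions and minimization problems}, Ann. Probab., 3 (1975).

\bibitem{DM} A.~Delalande and Q.~M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J., 172 (2023).

\bibitem{DMG} S.~Di Marino and A.~Gerolin, \emph{An optimal transport approach for the Schr\"odinger bridge problem and convergence of Sinkhorn algorithm}, J. Sci. Comput., 85 (2020); arXiv:1911.06850.

\bibitem{EL} S.~Eckstein and A.~Lakhal, \emph{Exponential convergence of general iterative proportional fitting procedures}, arXiv:2502.20264.

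\bibitem{FL} J.~Franklin and J.~Lorenz, \emph{On the scaling of multidimensional matrices}, Linear Algebra Appl., 114/115 (1989).

\bibitem{HZ} B.-X.~Han and Z.-N.~Zhu, \emph{Stability of optimal transport on metric measure spaces}, arXiv:2602.19175.

\bibitem{KSP} V.~Kostic, S.~Salzo and M.~Pontil, \emph{Batch Greenkhorn algorithm for entropic-regularized multimarginal optimal transport: linear rate of convergence and iteration complexity}, Proc. ICML, 2022.

\bibitem{Lel} R.~Lelotte, \emph{An external dual charge approach to the optimal transport with Coulomb cost}, arXiv:2208.14762.

\bibitem{LHCJ} T.~Lin, N.~Ho, M.~Cuturi and M.~I.~Jordan, \emph{On the complexity of approximating multimarginal optimal transport}, J. Mach. Learn. Res., 23 (2022).

\bibitem{SY} R.~Sun and Y.~Ye, \emph{Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version}, Math. Program., 185 (2021).

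\end{thebibliography}

\end{document}
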